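\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\Van}{\mathrm V}
\setlist{itemsep=0.2em,topsep=0.4em}

\title{All but finitely many quasi-line graphs of each\\ independence number are chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

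\begin{document}
\maketitle

\begin{abstract}
We prove that, for every constant $C$, every quasi-line graph $G$ with at most
$C\chi(G)$ vertices and sufficiently large chromatic number satisfies
$\ch(G)=\chi(G)$. Hence the Gravier--Maffray conjecture has at most finitely many
quasi-line counterexamples of each independence number, and the List Colouring
Conjecture holds for all but finitely many multigraphs of each order. For large
$\chi$ we also prove the Gravier--Maffray conjecture for all claw-free graphs with
at most $(3-\varepsilon)\chi$ vertices, and for all blow-ups of a fixed claw-free
graph. The proof colours most classes of an optimal colouring from small, exactly
balanced sets of colours. The remaining classes are handled by a dichotomy: either
their lists lie in an almost minimal palette, and the count is exact, or a small
precolouring creates a linear surplus.
\end{abstract}

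\noindent\textbf{Keywords:} List colouring, quasi-line graphs, claw-free graphs,
List Colouring Conjecture, Ohba's conjecture.\\
\textbf{Mathematics Subject Classification:} 05C15, 05C31, 05D40.

\section{Introduction}

A graph is \emph{$k$-choosable} if it has a proper colouring from every assignment
of lists of $k$ colours to its vertices. The least such $k$ is the \emph{choice
number} $\ch(G)$ of Vizing~\cite{Vizing} and Erd\H{o}s, Rubin and
Taylor~\cite{ERT}. Graphs with $\ch(G)=\chi(G)$ are \emph{chromatic-choosable}.
The subject is organized around the following two conjectures, the second of which
implies the first.

\begin{conjecture}[List Colouring Conjecture]\label{conj:LCC}
The line graph of every loopless multigraph is chromatic-choosable.
\end{conjecture}

\begin{conjecture}[Gravier--Maffray~\cite{GM}]\label{conj:GM}
Every claw-free graph is chromatic-choosable.
\end{conjecture}

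Kahn~\cite{Kahn} proved Conjecture~\ref{conj:LCC} asymptotically. Exact results
have mostly required that odd cycles be absent or very simply arranged.
Galvin~\cite{Galvin} treated bipartite multigraphs, and Peterson and
Woodall~\cite{PW} treated perfect line graphs. Following the work of Narayanan,
Vasudevan and Somasundaram~\cite{NVS} on elementary graphs, Mishra, Narayanan and
Shankar~\cite{MNS} recently proved Conjecture~\ref{conj:GM} for perfect graphs.
Imperfect cases include multicircuits~\cite{Woodall}, powers of
cycles~\cite{ProwseWoodall} and, by a recent theorem of Tao~\cite{Tao},
circular-arc graphs. See~\cite{Survey} for further results.

A different kind of hypothesis limits the number of vertices. Noel, Reed and
Wu~\cite{NRW} proved Ohba's conjecture that every graph with at most $2\chi+1$
vertices is chromatic-choosable. For claw-free graphs, Gravier and Maffray reached
$2\chi+2$ vertices (see~\cite[Section~8]{Survey}). In general the factor $2$ cannot
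be increased; for instance, the complete $k$-partite graph with parts of size three
has choice number $\lceil(4k-1)/3\rceil$~\cite{Kierstead}.

We show that for quasi-line graphs of large chromatic number the factor $2$ can be
replaced by any constant. A graph is \emph{quasi-line} if every neighbourhood is a
union of two cliques. Such graphs are claw-free, and they include all line graphs
of multigraphs and all claw-free perfect graphs.

\begin{theorem}\label{thm:main}
For every $C$ there is $k_0$ such that, for all $k\ge k_0$, every $k$-colourable
quasi-line graph with at most $Ck$ vertices is $k$-choosable.
\end{theorem}

Since $|V(G)|\le\alpha(G)\chi(G)$, Conjecture~\ref{conj:GM} holds for all but
finitely many quasi-line graphs of each independence number. In particular,
Conjecture~\ref{conj:LCC} holds for all but finitely many multigraphs of each order,
whatever the underlying simple graph. The same proof gives two results for
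arbitrary claw-free graphs. Recall that \emph{true twins} are vertices with equal
closed neighbourhoods.

\begin{theorem}\label{thm:claw}
For every $C\ge1$ there is $k_0$ such that, for all $k\ge k_0$, a $k$-colourable
claw-free graph is $k$-choosable whenever
\begin{enumerate}[label=\textup{(\alph*)}]
\item it has at most $(3-1/C)k$ vertices, or
\item it has at most $C$ classes of true twins.
\end{enumerate}
\end{theorem}

Both conjectures remain open in full, and we do not obtain Theorem~\ref{thm:main}
for all claw-free graphs. Our proof uses compactness and gives no explicit $k_0$.
The theorem of~\cite{MNS} has no size restriction and is not contained in ours.

\subsection{Proof strategy}

Start with a $k$-colouring and call its classes \emph{rows}. We may assume that rows
have bounded size. There is no slack to spend, since the chromatic number may be
$k$, so every colour has to be accounted for.

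First, by Ramsey's theorem any row can be joined with a bounded number of others to
form a chromatic-choosable graph. We colour almost all rows in such groups. A group
of $T$ rows receives a set of colours that meets each of its lists in exactly $T$
colours. We can also require this set to meet a bounded number of other prescribed
sets in exactly $T$ colours. Balanced sets of this kind go back to Alon, Tuza and
Voigt~\cite{ATV}.

Second, we reserve a small proportion of the rows for the end. By the structure
theorem of Chudnovsky and Seymour, they can be chosen to split into mutually
nonadjacent \emph{slots} of two simple types.

Third, we examine the lists at each position of a slot. If they lie in a common set
of $k+o(k)$ colours, we prescribe this set in the first step, and every list keeps
its full share. Otherwise the lists may fall short by $o(k)$ colours, but they are
varied enough for a small precolouring to gain a linear amount. The colouring is
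then completed by the polynomial method or by Hall's theorem.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $L(S)=\bigcup_{v\in S}L(v)$. For a function
$f:V(G)\to\mathbb N$, the graph $G$ is \emph{$f$-choosable} if it is colourable from
all lists with $|L(v)|\ge f(v)$. In a claw-free graph, every vertex has at most two
neighbours in any stable set.

\subsection{Two standard tools}

\begin{lemma}[Small pot lemma~\cite{Kierstead,RS}]\label{lem:pot}
If $G$ is not $k$-choosable, then it is not colourable from some assignment of lists
of size $k$ that uses fewer than $|V(G)|$ colours in all.
\end{lemma}

The next statement is the interpolation form of the Combinatorial
Nullstellensatz~\cite{Alon}; a proof is included in~\cite[Section~2]{MNS}.

\begin{lemma}[Coefficient formula]\label{lem:coef}
Let $F$ be a real polynomial in variables $z_v$, of degree at most $\sum_v(f(v)-1)$.
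For each $v$ let $\psi_v$ be monic with exactly $f(v)$ roots, all real and simple.
Then the coefficient of $\prod_v z_v^{f(v)-1}$ in $F$ is
$\sum_a F(a)/\prod_v\psi_v'(a_v)$, where each $a_v$ ranges over the roots of $\psi_v$.
\end{lemma}

Thus $G$ is $f$-choosable if this coefficient is nonzero and $F$ is divisible by
$z_u-z_v$ for every edge $uv$.

\subsection{Quasi-line graphs}

\begin{definition}\label{def:fuzzy}
A \emph{fuzzy circular interval graph} has a cyclically ordered partition into
nonempty cliques, called \emph{fibres}, and a family of \emph{arcs}, each a sequence
of consecutive fibres, such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item every edge lies within a fibre or an arc;
\item any two nonadjacent vertices of an arc lie in its first and last fibres, and
in that case the arc is called \emph{fuzzy};
\item no fibre is an end of two fuzzy arcs.
\end{enumerate}
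If the order is linear and the arcs are intervals, we have a \emph{fuzzy linear
interval graph}.
\end{definition}

The graphs given these names in~\cite{CSsurvey} satisfy this definition, and both
classes are closed under induced subgraphs. In the linear case we compare vertices
by their fibres, writing $\prec$ and $\preceq$. By (F1) and (F2),
\begin{equation}\label{eq:inside}
\text{if } uv\in E(G),\ \ u\preceq u'\prec v'\preceq v,\ \text{ and }
u\prec u' \text{ or } v'\prec v,\quad\text{then } u'v'\in E(G).
\end{equation}

\begin{theorem}[Chudnovsky--Seymour~\cite{CSsurvey,CS7}]\label{thm:CS}
Every connected quasi-line graph is a fuzzy circular interval graph or a composition
of fuzzy linear interval strips.
\end{theorem}

We need only the following description of a composition. Take a disjoint union of
fuzzy linear interval graphs, the \emph{strips}. Each has two distinguished cliques,
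its \emph{ends}, which may be empty or intersect. Partition the collection of all
ends into groups, and add edges to make the union of each group a clique, called a
\emph{hub}.

\subsection{Asymptotic conventions}\label{sec:conventions}

In Sections~\ref{sec:bulk}--\ref{sec:structure}, $r$ is a fixed integer and $(G,L)$
runs through a sequence with $k\to\infty$. Here $G$ is a $k$-colourable claw-free
graph with $\alpha(G)\le r$, every list has exactly $k$ colours, and the
\emph{palette} $\Pi=L(V(G))$ has at most $rk$ colours. The $k$ classes of a
$k$-colouring, possibly empty, are its \emph{rows}.

All $o(k)$ terms refer to this sequence and are uniform over vertices and rows.
We pass to subsequences freely, and assert inequalities only for large $k$. A family
is \emph{large} if it has at least $\varepsilon k$ members for some fixed
$\varepsilon>0$.

Given a constant $p\in(0,1/2)$, the \emph{sample} $Q_0$ contains each colour
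independently with probability $p$. By Chernoff's inequality, with high probability
(that is, with probability $1-o(1)$),
\begin{equation}\label{eq:sample}
|S\cap Q_0|=p|S|+o(k)
\end{equation}
whenever $S$ is a list or the union, intersection or difference of two lists. We
always assume this.

\section{Two exact colouring lemmas}\label{sec:exact}

\subsection{Fuzzy interval graphs}

For constant $f$, the linear case of the next lemma is the interval-type theorem
of~\cite{MNS}, and the circular case without fuzzy arcs follows from~\cite{Tao}.
We need a version with varying list sizes, so we include a proof. Our use of
Cauchy's determinant plays the part of the Vandermonde transfer in~\cite{MNS}.

\begin{lemma}\label{lem:fuzzy}
Let $G$ be a fuzzy circular interval graph with a proper colouring $\kappa$ such
that $\kappa(v)\in[f(v)]$ for all $v$. Suppose that $f$ is constant, or that $G$ is
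linear and $f(u)\le f(v)$ whenever $u\preceq v$. Then $G$ is $f$-choosable.
\end{lemma}

\begin{proof}
\emph{Removing the fuzzy arcs.}
Consider a fuzzy arc with first fibre $P$ and last fibre $P'$. By (F2) and (F3), no
other arc contains both. Let $X=\{x_1,\dots,x_\mu\}\subseteq P$ and
$Y=\{y_1,\dots,y_\mu\}\subseteq P'$ be the vertices whose colour occurs on both
fibres, with $\kappa(x_i)=\kappa(y_i)$. By adding edges, we may assume that the
pairs $x_iy_i$ are the only nonedges between $P$ and $P'$.

Form $G^-$ by deleting all $X$--$Y$ edges, for every fuzzy arc. Split $P$ into $X$
followed by $P\setminus X$, and $P'$ into $P'\setminus Y$ followed by $Y$. Replace
the arc by the two arcs obtained by omitting $X$ or omitting $Y$. Now every arc is a
clique of $G^-$, and every edge of $G^-$ lies within a fibre or an arc.

Let $N^+(v)$ consist of the other vertices in the fibre of $v$ and all vertices that
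precede this fibre in some arc containing it. The initial parts of arcs ending at a
given fibre are nested, so $N^+(v)\cup\{v\}$ is a clique of $G^-$. For every edge of
$G^-$, one end lies in the set $N^+$ of the other. Also $f(w)\le f(v)$ for
$w\in N^+(v)$, so the colouring $\kappa$ shows that $|N^+(v)|\le f(v)-1$.

\emph{A positive coefficient.}
Put $\psi_v(z)=\prod_{a\in[f(v)]}(z-a)$. Let $q_v(z)$ be the quotient when
$\psi_v(z)$ is divided by $(z-z_v)\prod_{w\in N^+(v)}(z-z_w)$. It is a polynomial in
$z$ and the vertex variables, of total degree at most $f(v)-1-|N^+(v)|$. Hence
\[
F=\prod_v\Bigl(q_v(z_v)\prod_{w\in N^+(v)}(z_v-z_w)\Bigr)
\]
has degree at most $\sum_v(f(v)-1)$. Take a point $a$ with $a_v\in[f(v)]$ for all
$v$. If $a$ is not a proper colouring of $G^-$, then $F(a)=0$. If it is proper, then
every division above is exact at $a$, and $F(a)=\prod_v\psi'_v(a_v)$. By
Lemma~\ref{lem:coef}, the coefficient of $\prod_vz_v^{f(v)-1}$ in $F$ counts these
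proper colourings. It is positive because $\kappa$ is one of them.

\emph{Restoring the deleted edges.}
Write $\Van$ for the Vandermonde product, and identify vertices with their
variables. For each pair $(X,Y)$ we have $F=\Van(X)^2\Van(Y)^2F_0$, where $F_0$ is
symmetric in $X$ and in $Y$. The polynomial
\[
F'=\Van(X)\Van(Y)\,F_0\prod_{i\ne j}(x_i-y_j)
\]
has the same degree as $F$. Cauchy's identity states that
$\det[1/(x_i-y_j)]\prod_{i,j}(x_i-y_j)=\pm\Van(X)\Van(Y)$. It shows that the average
of $F'$ over all permutations of $X$ and of $Y$ is $\pm F/\mu!$. Our monomial is
invariant under these permutations, so its coefficient in $F'$ is nonzero. After
making this replacement for each pair in turn, we have a polynomial with a factor
for every edge of $G$.
\end{proof}

\subsection{Homogeneous rows}

\begin{lemma}\label{lem:block}
Let $I,I_1,\dots,I_m$, with $m\ge3$, be disjoint stable sets in a claw-free graph,
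where $I_i=\{v_{i,1},\dots,v_{i,\rho}\}$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $K_s=\{v_{1,s},\dots,v_{m,s}\}$ is a clique;
\item for $i>j$, the adjacency of $v_{i,s}$ and $v_{j,s'}$ depends only on $(s,s')$;
\item each vertex of $I$ is complete or anticomplete to each $K_s$.
\end{enumerate}
Then the graph induced on $I\cup I_1\cup\dots\cup I_m$ is $(m+1)$-choosable.
\end{lemma}

\begin{proof}
For $s\ne s'$, write $s\to s'$ if $v_{i,s}v_{j,s'}$ is an edge for $i>j$. Call $s$
and $s'$ \emph{linked} if $s\to s'$ or $s'\to s$. No vertex has three neighbours in a
stable set. Hence each $s$ has at most one outgoing and one incoming arrow, each
$K_s$ is complete to at most two vertices of $I$, and each vertex of $I$ is complete
to at most two of the $K_s$. Claw-freeness gives two more facts.
\begin{enumerate}[label=(\arabic*)]
\item If $s,s'$ are linked, at most one vertex of $I$ is complete to $K_s$ but not
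to $K_{s'}$. Two such vertices and an edge between $K_s$ and $K_{s'}$ would form a
claw.
\item If $s''\to s\to s'$ and $s''\ne s'$, every $u\in I$ complete to $K_s$ is
complete to $K_{s'}$ or $K_{s''}$. Otherwise $u,v_{1,s'},v_{3,s''}$ are pairwise
nonadjacent neighbours of $v_{2,s}$.
\end{enumerate}
Form a multigraph $\Gamma$ on $[\rho]$ with one edge for each linked pair. If some
vertex of $I$ is complete to both cliques of a linked pair, place one such vertex on
that edge. Each other nonisolated vertex of $I$ gives a new edge or half-edge,
incident with the cliques to which it is complete. By (1) and (2), $\Gamma$ has
maximum degree at most two.

Arrange each component of $\Gamma$ along a line or a circle, with each vertex of $I$
at the position of its edge. If $s\to s'$ and $s'\to s$, then $s,s'$ have no other
links. Make $K_s$ and $K_{s'}$ single fibres, and make them the ends of an arc. Every
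other vertex is a fibre by itself. If $s\to s'$ but not conversely, list both cliques
by increasing first index in the direction from $K_s$ to $K_{s'}$. Two links at the
same $s$ prescribe the same order. Take the arcs from $v_{i,s}$ to $v_{i-1,s'}$ for
$2\le i\le m$; these are cliques. Finally take as arcs each $K_s$, and each $K_s$
together with one vertex of $I$ placed next to it.

Every component is thereby a fuzzy circular interval graph. It is
$(m+1)$-colourable, so Lemma~\ref{lem:fuzzy} applies.
\end{proof}

\section{Colouring most of the rows}\label{sec:bulk}

The following rounding statement is in the spirit of~\cite{ATV}.

\begin{lemma}[Rounding]\label{lem:round}
For $\mathbf b\in\{1,2\}^d$ and $\gamma>0$ there are $\varepsilon>0$ and $M_0$ with
the following property. Let $M\ge M_0$, and consider a finite family of vectors from
$\{0,1,2\}^d$ whose sum is within $\varepsilon M$ of $M\mathbf b$ in each
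coordinate. Then some subfamily has sum exactly $T\mathbf b$, where $T$ is an
integer with $(1-\gamma)M\le T\le M$.
\end{lemma}

\begin{proof}
Describe a family by the multiplicities $x_\tau$ of the nonzero vectors $\tau$. The
rational cone $\{x\ge0:\sum_\tau x_\tau\tau\in\mathbb R\mathbf b\}$ has finitely many
integer generators $g_l$. We scale them to have sums $T_l\mathbf b$ with $T_l$ a
positive integer.

Suppose there are counterexamples with $M\to\infty$ and $\varepsilon\to0$. Along a
subsequence, their multiplicity vectors divided by $M$ converge to a point
$\sum_l\lambda_lg_l$, where $\lambda_l\ge0$ and $\sum_l\lambda_lT_l=1$. For large $M$,
the vector $\sum_l\lfloor(1-\gamma/2)M\lambda_l\rfloor g_l$ then describes a
subfamily as required, a contradiction.
\end{proof}

A \emph{guard} is a function $y:\Pi\to\{0,1,2\}$ whose total weight is
$y(\Pi)=b_yk+o(k)$, where $b_y\in\{1,2\}$. Given some guards, call $Q\subseteq\Pi$
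\emph{$t$-safe} if
\[
y(\Pi\setminus Q)\le b_y(k-t)\qquad\text{for each guard }y.
\]
This inequality has no error term. If the indicator function of a set $Z$ is a guard
with $b_y=1$, then every list contained in $Z$ has at least $t$ colours in a
$t$-safe set.

\begin{lemma}[Bulk colouring]\label{lem:bulk}
Fix a bounded number of guards and $p\in(0,1/2)$. There is an integer $t_0\ge pk$,
with $t_0=pk+o(k)$, such that with high probability the sample has the following
property. Take any $k$-colouring of $G$, any set $\cT$ of $t_0$ rows, and any
$\cP\subseteq\cT$ with $|\cP|\ge pk/2$. Then there are a set $\cT'$ of $t=t_0-o(k)$
rows with $\cT\setminus\cP\subseteq\cT'\subseteq\cT$, and a $t$-safe set
$Q\supseteq Q_0$, such that the rows outside $\cT'$ can be $L$-coloured without
using $Q$.
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$. We prove the statement with $t_0=\lceil(p+\gamma)k\rceil$ and
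with $t_0-t$ bounded by a constant. Letting $\gamma$ tend to zero sufficiently slowly
then gives the lemma.

Let $h$ be the number of guards. Choose $\varepsilon$ and $M_0$ from
Lemma~\ref{lem:round}, applied with $\gamma/4$, to suit all dimensions up to $2r+h$.
Put $\theta=\gamma/(10r)$, and let $M\ge M_0$ be a sufficiently large integer
constant.

\emph{Chunks.}
Form $H=\lfloor(1-p)k/M\rfloor$ disjoint \emph{chunks} outside $Q_0$. Independently,
each colour lies in $Q_0$ with probability $p$ and in any given chunk with
probability $M/k$. A chunk $A$ is \emph{regular} if $|A|\le2rM$ and
$|y(A)-b_yM|\le\varepsilon M$ for each guard. It \emph{suits} a vertex $v$ if
$\bigl||L(v)\cap A|-M\bigr|\le\varepsilon M$.

By Chebyshev's inequality and the choice of $M$, a given chunk is irregular, or fails
to suit a given vertex, with probability at most $\theta/2$ each. Changing the
destination of one colour affects at most two chunks. So the bounded differences
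inequality shows that, with high probability, at most $\theta H$ chunks are
irregular, and each vertex is unsuited by at most $\theta H$ chunks. Fix such a
choice.

\emph{One step.}
Let $R$ be a large constant, depending on $r$ and $M$. Suppose that some row
$I\notin\cT$ is uncoloured. Choose $R$ other uncoloured rows as \emph{candidates}.
Take them outside $\cT$ if there are enough, and from $\cP$ otherwise.

Every step will use one new chunk and colour between $(1-\gamma/4)M$ and $M$ rows. At
most $R$ steps draw on $\cP$, so at most $RM$ rows of $\cP$ are ever coloured. The
number of chunks used so far is therefore at most
\[
\frac{k-t_0+RM}{(1-\gamma/4)M}\le(1-\gamma/2)H.
\]
At most $r\theta H$ chunks fail to suit some vertex of $I$. At most $2r\theta H$
chunks fail for some vertex in each of more than half of the candidates. Since
$(3r+1)\theta<\gamma/2$, some unused regular chunk $A$ suits all vertices of $I$ and
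of at least $R/2$ candidates.

Number the vertices within each candidate. By the pigeonhole principle and Ramsey's
theorem, $M$ of these candidates have equal size, satisfy (ii) and (iii) of
Lemma~\ref{lem:block}, and have the property that $L(v_{i,s})\cap A$ depends only on
$s$. Each $K_s$ is then a clique or a stable set, and it is a clique because $M>r$.

Give each colour of $A$ a vector recording its membership in the lists of $I$, its
membership in the sets $L(v_{i,s})\cap A$, and its value under each guard.
Lemma~\ref{lem:round} gives $A'\subseteq A$ and $T\in[(1-\gamma/4)M,M]$ such that
each of these lists meets $A'$ in exactly $T$ colours, and $y(A')=b_yT$ for each
guard. By Lemma~\ref{lem:block}, we can colour $I$ and $T-1$ of the candidates from
$A'$.

Repeat until all rows outside $\cT$ are coloured. Let $\cT'$ be the set of uncoloured
rows, and let $Q$ be the complement of the union of the sets $A'$. Summing over the
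steps gives $y(\Pi\setminus Q)=b_y(k-t)$.
\end{proof}

\section{Bound and free lists}\label{sec:free}

A \emph{slot} is a large family of pairwise disjoint stable sets of equal size. We
want slots that can be coloured from whatever Lemma~\ref{lem:bulk} leaves behind.

\begin{definition}\label{def:finish}
A slot $\cA$ is \emph{finishable} if, after passing to a subsequence, there is a
bounded number of guards with the following property. For every sufficiently small
constant $p>0$, with high probability there are disjoint $\cD,\cR\subseteq\cA$, with
$|\cD|\le pk/2$ and $|\cR|\ge2pk$, such that the following holds. If $t=pk+o(k)$, the
family $\Sigma$ consists of $\cD$ and $t-|\cD|$ members of $\cR$, and
$Q\supseteq Q_0$ is $t$-safe, then $\bigcup\Sigma$ is colourable from the lists
$L(v)\cap Q$.
\end{definition}

It suffices to prove that a large subfamily is finishable. By~\eqref{eq:sample},
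every vertex has $t-o(k)$ colours in $Q_0$. The task is to overcome this small
shortfall.

Let $\cA$ be a large family and $(S_i)_{i\in\cA}$ a system of sets of size $bk+o(k)$,
where $b\in\{1,2\}$. The system is \emph{bound} if all $S_i$ lie in one set of size
$bk+o(k)$, called a \emph{pot}. It is \emph{free} if for every $\nu>0$ there is
$\beta>0$ such that, for large $k$, no set of size at most $(b+\beta)k$ contains
$S_i$ for $\nu k$ indices $i$. Both properties pass to subsequences and large
subfamilies.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
After passing to a subsequence and a large subfamily, the system is bound or free.
\end{lemma}

\begin{proof}
If it is not free, some $\nu>0$ fails for every $\beta$, each time for infinitely
many $k$. Let $\beta$ tend to zero along a subsequence, and keep the $\nu k$ indices
concerned.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
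Let $(S_i)$ be free on a large, linearly ordered family $\cA$. There are a large
family $\cD$ in the first third of $\cA$, a large family $\cA'$ in the last third,
and distinct elements $c_d\in S_d$ for $d\in\cD$, with whichever one of the following
properties we choose:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no $c_d$ lies in a prescribed set $Z$ of size at most $bk+o(k)$;
\item for some constant $\eta>0$, each $S_i$ with $i\in\cA'$ omits at least
$\eta|\cD|$ of the $c_d$.
\end{enumerate}
In both cases the $c_d$ can avoid a further prescribed set of size $o(k)$. Part
\textup{(i)} can be applied to two free systems with the same $\cD$, so that no
element is chosen for two different members.
\end{lemma}

\begin{proof}
Choose $\nu$ so that the first third has at least $4\nu k$ members, and take $\beta$
from the definition of freeness. Let $Z$ be any set of size at most $(b+\beta/2)k$.
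Select members one at a time. While fewer than $\min(\nu,\beta/4)k$ have been
selected, the union of $Z$ and the chosen elements has size at most $(b+\beta)k$. It
therefore contains fewer than $\nu k$ sets of each system, and we can select another
member with new elements outside $Z$. This proves (i) and its variants.

For (ii), choose $\theta>0$ with $b/(1-\theta)<b+\beta/4$. Let $Z$ consist of the
prescribed small set and all elements that lie in more than a $1-\theta$ proportion
of the sets in the last third. Then $|Z|\le(b+\beta/2)k$, and we select as before.
Each $c_d$ is omitted by at least a $\theta$ proportion of the last third. By
averaging, at least a $\theta/2$ proportion of the last third omit at least
$\theta|\cD|/2$ of the $c_d$. These form $\cA'$.
\end{proof}

We call such a family $\cD$ a \emph{zone}. Several zones are chosen in succession by
continuing with $\cA'$ each time.

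Zones with one colour per member can be \emph{thinned} as follows. Suppose we have
boundedly many zones $\cD_z$, and let $\delta_z>0$ be constants that are
sufficiently small in terms of $p$ and the densities of the zones. Independently give
each colour of $Q_0$ at most one label, the label $z$ having probability
$\delta_zk/(p|\cD_z|)$. Keep $d\in\cD_z$ if $c_d$ has label $z$. Members of one zone
are kept independently, so Chernoff's inequality applies. With high probability:
\begin{itemize}
\item zone $z$ retains $\delta_zk+o(k)$ members;
\item the retained colours of all zones are distinct and lie in $Q_0$;
\item property (ii) persists with $\eta/2$, which we rename $\eta$.
\end{itemize}

\section{Slots of pairs}\label{sec:pairs}

The proof below uses the familiar device of giving one colour to both vertices of a
pair and then applying Hall's theorem; compare~\cite{ERT,NRW}.

\begin{lemma}\label{lem:pairs}
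Every slot whose members have size one or two is finishable.
\end{lemma}

\begin{proof}
If the members are singletons, add to each a new vertex with the same list. Write the
members as $\{x_i,y_i\}$, and regard all vertices in different members as adjacent.
Put
\[
X_i=L(x_i),\quad Y_i=L(y_i),\quad J_i=X_i\cap Y_i,\quad U_i=X_i\cup Y_i .
\]
By Lemma~\ref{lem:dichotomy}, assume that each of the systems $(X_i)$ and $(Y_i)$ is
bound or free. Use the indicator of the pot of each bound system as a guard. A vertex
on a bound side then has at least $t$ colours in $Q$. If both sides are bound,
Lemma~\ref{lem:fuzzy}, with the two sides as fibres, finishes the proof. So assume
that at least one side is free.

After passing to a subsequence and a large subfamily, either $|J_i|=k-o(k)$ for all
$i$, or $|J_i|\le(1-\xi)k$ for all $i$ and some constant $\xi>0$.

\medskip\noindent\emph{Case 1: $|J_i|=k-o(k)$.}
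Assume also that $(J_i)$ is bound or free. If it is free, choose and thin a zone
$\cD$ by Lemma~\ref{lem:select}(ii), and let $\cR=\cA'$. Give both vertices of each
$d\in\cD$ the colour $c_d$. Every other member of $\Sigma$ still has at least
\[
t-o(k)-(1-\eta)|\cD|\ge t-|\cD|
\]
colours in $J_i\cap Q_0$. We can give these members distinct colours greedily.

Suppose instead that $(J_i)$ has a pot $Z$. By symmetry, assume that $(X_i)$ is free.
If $(Y_i)$ is bound, take $Z$ to be its pot. Use Lemma~\ref{lem:select}(i) to choose
a zone with a colour outside $Z$ for each $x_d$, and also for each $y_d$ if $(Y_i)$
is free. With high probability, a large subfamily has all its chosen colours in
$Q_0$. Let $\cD$ be such a subfamily of size at most $pk/2$, let $\cR=\cA'$, and use
the chosen colours.

An uncoloured vertex on a free side retains $J_i\cap Q_0$, which has at least
$t-|\cD|$ colours. A vertex on a bound side retains $t$ colours. Apply
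Lemma~\ref{lem:fuzzy} with the $x$-side as the first fibre, taking $f=t-|\cD|$ on free
sides and $f=t$ on a bound side. The required colouring $\kappa$ numbers the members
of $\Sigma$, with those of $\cD$ last.

\medskip\noindent\emph{Case 2: $|J_i|\le(1-\xi)k$.}
The set $W_i=(U_i\times\{1\})\cup(J_i\times\{2\})$ has size $2k$. Assume that $(W_i)$
is bound or free. If it has a pot $Z$, add the guard
$y(c)=|Z\cap(\{c\}\times\{1,2\})|$, with $b_y=2$. Then
\begin{equation}\label{eq:sum}
|U_i\cap Q|+|J_i\cap Q|\ge
\begin{cases}2t,&(W_i)\text{ bound},\\ 2t-o(k),&(W_i)\text{ free}.\end{cases}
\end{equation}
As in Lemma~\ref{lem:dichotomy}, we may also assume one of the following:
\begin{enumerate}[label=(\Alph*)]
\item $|Y_i\setminus Y_j|=o(k)$ for all $i,j$;
\item for each $\nu>0$ there is $\delta>0$ such that, for each $i$, at most $\nu k$
indices $j$ satisfy $|Y_j\setminus Y_i|\le\delta k$.
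\end{enumerate}

For each free system among $(X_i),(Y_i),(W_i)$, choose a zone $\cD_X$, $\cD_Y$ or
$\cD_W$ by Lemma~\ref{lem:select}(ii). By halving $\cA'$ and $\eta$ and discarding
part of $\cD_W$, we may assume that the elements chosen for $\cD_W$ all have the same
second coordinate, called its \emph{level}. We identify these elements with their
colours. Let $\cR$ be the family left at the end. Thin the zones so that each is
large and their union $\cD$ has size at most $\xi pk/10$.

To \emph{merge} a member means to give both its vertices one unused colour from
$J_i\cap Q$. If $\cD_W$ has level $2$, first merge its members using their chosen
colours. Then merge members of $\Sigma\cap\cR$ until no further merge is possible, or
until only $\lceil\xi t/2\rceil$ members of $\Sigma$ remain unmerged. Let $\Lambda$ be
the set of colours used. Put $j=|\Lambda|$ and $t'=t-j\ge\xi t/2$.

We claim that the uncoloured vertices can receive distinct colours from
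$Q\setminus\Lambda$. Otherwise Hall's theorem gives a nonempty set $S$ of them with
\begin{equation}\label{eq:hall}
|L(S)\cap Q|<|S|+j .
\end{equation}

\emph{Suppose that $S$ contains both vertices of some member.}
Then $|L(S)\cap Q|\ge(1+\xi)t-o(k)$, so $|S|\ge t'+\xi t-o(k)$. Thus $S$ contains both
vertices of at least $\xi t-o(k)$ members. In particular $t'>\lceil\xi t/2\rceil$, and
one of these members, say $i$, lies in $\cR$. The stopping rule gives
$J_i\cap Q\subseteq\Lambda$, and hence
\begin{equation}\label{eq:chain}
|U_i\cap Q|+|J_i\cap Q|\le|L(S)\cap Q|+j<|S|+2j\le 2t .
\end{equation}
If $(W_i)$ is bound, this contradicts \eqref{eq:sum}. If it is free, then
\eqref{eq:sum} shows that $|S|\ge2t'-o(k)$, and that the first inequality in
\eqref{eq:chain} is tight up to $o(k)$. But at level $2$, the set $\Lambda$ contains
$\eta|\cD_W|$ colours outside $J_i$. At level $1$, the set $S$ contains all but $o(k)$
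vertices of the members of $\cD_W$, so $L(S)\cap Q$ contains $\eta|\cD_W|-o(k)$
colours outside $U_i$. Either way we have a contradiction.

\emph{Suppose that $S$ contains at most one vertex of each member.}
Then $|L(S)\cap Q|<t$, so $S$ has no vertex on a bound side. Each vertex has $t-o(k)$
colours in $Q_0$. Hence $|S|\ge t'-o(k)$ by \eqref{eq:hall}, and
$|L(u)\setminus L(v)|=o(k)$ for all $u,v\in S$ by \eqref{eq:sample}.

Under (A), the set $S$ cannot meet both sides, since every $X_i$ differs from every
$Y_j$ in at least $\xi k-o(k)$ colours. Under (B), it has only $o(k)$ vertices on the
$y$-side. In both cases, all but $o(k)$ vertices of $S$ lie on one free side, say the
$x$-side. Then $S$ contains $x_d$ for all but $o(k)$ members $d\in\cD_X$, and it
contains some $x_i$ with $i\in\cR$. This gives
$|L(S)\cap Q|\ge t+\eta|\cD_X|-o(k)>t$, a contradiction.
\end{proof}

\section{Interval slots}\label{sec:interval}

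An \emph{interval slot} has members $\{(i,1),\dots,(i,\rho)\}$, indexed by $i\in[m]$,
whose union induces a fuzzy linear interval graph in which
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $(i,s)\prec(j,s+1)$ for all $i,j,s$;
\item for some $g=o(k)$, we have $(i,s)\prec(j,s)$ whenever $j\ge i+g$.
\end{enumerate}
The vertices with second coordinate $s$ form \emph{track} $s$. Since members are
stable, \eqref{eq:inside} shows that there are no edges between nonconsecutive tracks,
and that
\begin{equation}\label{eq:gap}
(i,s)\text{ and }(j,s+1)\text{ are nonadjacent whenever }j\ge i+g .
\end{equation}

\begin{lemma}\label{lem:interval}
Every interval slot is finishable.
\end{lemma}

\begin{proof}
Pass to a large subfamily, keeping the original indices, on which the system of lists
of each track is bound or free. For a bound track $s$, let $Z_s$ be a pot and use its
indicator as a guard. Put $Z_s=\varnothing$ for all other integers $s$. Let
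$s_1<\dots<s_u$ be the free tracks.

A colour $c$ is \emph{compatible} with member $i$ if $c\in L(i,s)$ whenever
$c\in Z_s$. Each member is incompatible with $o(k)$ colours. Hence, apart from $o(k)$
exceptional colours, every colour is incompatible with only $o(k)$ members. We avoid
the exceptional colours in all applications of Lemma~\ref{lem:select}.

\emph{Zones.}
For $a=u,u-1,\dots,1$ in turn, apply Lemma~\ref{lem:select} three times to track
$s_a$. This gives successive zones $\cE_a,\cD_a,\cF_a$ and colours $c_i\in L(i,s_a)$
such that:
\begin{itemize}
\item $c_i\notin Z_{s_a-1}$ for $i\in\cE_a$;
\item for every member $j$ of a later zone, $L(j,s_a)$ omits at least $\eta|\cD_a|$
of the colours chosen for $\cD_a$;
\item $c_i\notin Z_{s_a+1}$ for $i\in\cF_a$.
\end{itemize}
Let $\cR$ be the family left at the end, and regard it as the last zone. Consecutive
zones are separated by more than $g$ indices, because a middle third is discarded
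each time.

Thin the zones so that $\cD_a$ and $\cF_a$ have size $\delta_ak+o(k)$ and $\cE_a$ has
size $3\delta_ak+o(k)$. Here $\delta_{a+1}=\eta\delta_a/40$, and $\delta_1$ is so
small that the thinned zones have at most $pk/(2r)$ members altogether.

Call the members of $\cD_a\cup\cF_a$ \emph{guests}. Greedily give each guest $d$ its
own \emph{host} in $\cE_a$, compatible with $c_d$. Discard the members of $\cE_a$ that
are not hosts. Put
\[
\cB_a=\cE_a\cup\cD_a\cup\cF_a,\qquad \cD=\bigcup_a\cB_a,\qquad
\lambda(s)=\sum_{a:\,s_a\ge s}|\cB_a| .
\]
Our choice of sizes gives $\lambda(s_a+1)\le\eta|\cD_a|/2$.

\emph{Precolouring.}
For $i\in\cB_a$ we colour $(i,s_a),(i,s_a-1),\dots,(i,1)$ in this order. The vertex
$(i,s_a)$ receives $c_i$. At each later vertex $(i,s)$ there may be an \emph{incoming}
colour. For $s<s_a-1$ it is the colour of $(i,s+1)$. For $s=s_a-1$ it is $c_d$ if $i$
is the host of $d$, and there is none if $i$ is a guest.

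If the incoming colour lies in $Z_s$, use it. It belongs to $L(i,s)$, since incoming
colours are always compatible with $i$. Otherwise use a colour of $L(i,s)\cap Q_0$
that is compatible with $i$ and has been neither selected nor used. Such a colour
exists: there are $pk-o(k)$ candidates, and at most $pk/2$ colours are ever selected
or used.

Each colour occurs within one member only, except that the colour of a guest may also
occur on its host, in earlier tracks. The host is in an earlier zone, so the
precolouring is proper by \eqref{eq:gap}. Track $s$ has $\lambda(s)$ precoloured
vertices. By construction,
\begin{equation}\label{eq:carry}
\text{every colour of $Z_s$ used on track $s+1$ is also used on track $s$.}
\end{equation}

\emph{The remaining lists.}
Let $v=(i,s)$ be uncoloured. First remove from $L(v)\cap Q$ the colours used on tracks
$s$ and $s+1$. If track $s$ is bound, then \eqref{eq:carry} shows that at least
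$t-\lambda(s)$ colours remain. If $s=s_a$, then $i$ lies in a zone later than $\cB_a$,
and the number remaining is at least
\begin{equation}\label{eq:surplus}
t-o(k)-\bigl(\lambda(s)-\eta|\cD_a|\bigr)-\lambda(s+1)\ge t-\lambda(s)+2g .
\end{equation}
By \eqref{eq:gap}, the vertex $v$ has no precoloured neighbour on track $s-1$ unless
$s=s_a+1$ and $i\in\cB_a$ for some $a$. Call $v$ \emph{exposed} in this case.

Number the members of $\Sigma$ by a bijection $\kappa$ onto $[t]$. Take first
$\Sigma\cap\cR$, and then $\cB_1,\dots,\cB_u$, each in increasing order. This
numbering is a proper colouring, and the uncoloured vertices of track $s$ have
numbers at most $t-\lambda(s)$. Put $f(v)=t-\lambda(s)$ if $v$ is not exposed. For an
exposed vertex $v=(i,s)$, with $i\in\cB_a$, put
\[
f(v)=\max\{\kappa(j):j\in\cB_a,\ (j,s)\preceq v\}.
\]
Then $\kappa(i)\le f(v)\le\kappa(i)+g$ by (S2), and
$t-\lambda(s-1)<f(v)\le t-\lambda(s)$. The exposed vertices precede the other
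uncoloured vertices of their track. So $f$ is a nondecreasing function of the fibre.

It remains to check that an exposed vertex retains $f(v)$ colours. Exactly
$t-\lambda(s)-\kappa(i)$ members of $\cB_a$ come after $i$. By \eqref{eq:gap}, the
vertex $v$ has at most $t-\lambda(s)-\kappa(i)+g$ precoloured neighbours on track
$s-1$.
\begin{itemize}
\item If track $s$ is free, \eqref{eq:surplus} leaves at least $\kappa(i)+g$ colours.
\item If track $s$ is bound and $i\notin\cF_a$, this count includes all of $\cF_a$,
whose colours lie outside $Z_s$. So at least $\kappa(i)-g+|\cF_a|\ge\kappa(i)+g$
colours remain.
\item If track $s$ is bound and $i\in\cF_a$, all these neighbours belong to $\cF_a$,
and $v$ loses no further colour.
\end{itemize}
Lemma~\ref{lem:fuzzy} now colours all the uncoloured vertices.
\end{proof}

\section{Structural reductions}\label{sec:structure}

A large family of rows \emph{splits} into slots $\cA_1,\dots,\cA_q$ if each row of the
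family is the union of one member from each slot, every member arises in this way,
and no edge joins two different slots. We allow $q=0$, when the rows are empty.

\begin{lemma}\label{lem:split}
Suppose that $G$ is a composition of fuzzy linear interval strips. After passing to a
subsequence, some $k$-colouring of $G$ has a large family of rows that splits into
interval slots and slots with members of size at most two.
\end{lemma}

\begin{proof}
Start with any $k$-colouring. In this proof, to \emph{restrict} means to pass to a
subsequence and a large subfamily of rows.

\emph{Separating the strips.}
For each row, number the strips it meets, and call its intersection with the $j$th
strip its $j$th \emph{part}. Give every strip and every hub an independent uniform
label in $[r]$. Keep a row if, for each $j$, the strip containing its $j$th part and
all hubs meeting that part have label $j$. A hub contains at most one vertex of the
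row, so these demands are consistent. They are met with probability at least
$r^{-3r}$.

Some labelling therefore keeps a large family. Restrict so that all rows have the
same number of parts and the same part sizes. Every edge lies in a strip or a hub, so
the $j$th parts, for each $j$, form a slot, and the family splits into these slots.

Consider a slot with members of size at least three. Each member has a vertex in
neither end of its strip, and such vertices from different strips are nonadjacent.
Since $\alpha(G)\le r$, we can restrict so that all members lie in one strip. If both
ends of this strip belong to the same hub, each member has at most one vertex in that
hub. Restrict so that all these vertices lie in the same end. The slot now induces a
subgraph of the strip with no added edges, and so a fuzzy linear interval graph.

\emph{Separating the tracks.}
Divide its fibres, from left to right, into maximal consecutive groups that are
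cliques. By maximality and \eqref{eq:inside}, the first fibres of two nonconsecutive
groups are anticomplete. Hence there are at most $2r$ groups. Restrict so that, for
each $s$, the $s$th vertices of all members lie in one group. This gives (S1).

Suppose that a fibre $P$ contains a large set of vertices, and restrict to the rows
meeting $P$. Every vertex of another track has a nonneighbour in $P$. If it also has
a neighbour in $P$, then its fibre and $P$ are the ends of a fuzzy arc. By (F3) there
is at most one such fibre $P'$. Restrict so that either no row or every row meets
$P'$. In the first case $P$ is anticomplete to all other tracks. In the second case so
is $P\cup P'$, by the same argument for $P'$. Thus one or two tracks split off as a
slot of their own.

Repeat this, and do the same for all slots. In each remaining slot we may assume that
every fibre has at most $g_0=o(k)$ vertices.

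\emph{Uncrossing.}
In such a slot, the members give a perfect matching of nonadjacent pairs between any
two consecutive tracks. Suppose that $xy$ and $x'y'$ are matched pairs with
$x\prec x'\prec y'\prec y$. By \eqref{eq:inside}, the pairs $xy'$ and $x'y$ are also
nonadjacent, and we use them instead. Each exchange increases the sum, over matched
pairs, of the product of the two fibre indices. So the process ends.

Nonconsecutive tracks are anticomplete, so following the new matchings partitions the
slot into stable sets again. Different slots are anticomplete, so these sets can be
recombined into rows.

For a vertex $v$, let $\pi(v)$ count the vertices of its track in earlier fibres.
Because no crossings remain, the values of $\pi$ on a matched pair differ by at most
$g_0$. Index the members in the order of their first vertices. Then
$|\pi(i,s)-i|\le rg_0$ for all $i$ and $s$, which gives (S2) with $g=2rg_0+1$.
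\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:claw}]
Suppose that one of the three statements fails for some $C$ and arbitrarily large $k$.
Its hypotheses pass to induced subgraphs, so for each such $k$ we can take a
vertex-minimal counterexample $G$. Then $G$ is connected and has minimum degree at
least $k$.

In all three cases $|V(G)|\le C'k$ for a constant $C'$; in Theorem~\ref{thm:claw}(b)
this holds because twin classes are cliques. Every vertex has at most two neighbours
in a stable set $I$, so $k|I|\le2|V(G)|$. Thus $\alpha(G)\le r$ for
$r=\lceil2C'\rceil$. By Lemma~\ref{lem:pot}, there are lists $L$ of size $k$, using at
most $rk$ colours, from which $G$ cannot be coloured. We are now in the setting of
Section~\ref{sec:conventions}.

We claim that some $k$-colouring has a large family of rows that splits into
finishable slots $\cA_1,\dots,\cA_q$.
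\begin{itemize}
\item For Theorem~\ref{thm:main}, Lemma~\ref{lem:fuzzy} shows that $G$ is not a fuzzy
circular interval graph. The claim follows from Theorem~\ref{thm:CS} and
Lemmas~\ref{lem:split}, \ref{lem:pairs} and~\ref{lem:interval}.
\item For Theorem~\ref{thm:claw}(a), at least $k/(3C)$ rows have size at most two. A
large family of them have equal size. They are empty, or they form a slot to which
Lemma~\ref{lem:pairs} applies.
\item For Theorem~\ref{thm:claw}(b), a large family of rows meet exactly the same twin
classes. These classes are pairwise anticomplete, so the family splits into slots of
singletons, and Lemma~\ref{lem:pairs} applies again.
\end{itemize}

Take the guards of all the slots, and fix $p>0$ small enough for each slot. Choose a
sample $Q_0$ for which \eqref{eq:sample}, Lemma~\ref{lem:bulk} and
Definition~\ref{def:finish} all apply. Let $\cD_j,\cR_j$ be the families obtained for
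$\cA_j$, and let $\Sigma_j$ consist of $\cD_j$ and $t_0-|\cD_j|$ members of $\cR_j$.

Any union of one member from each slot is stable. We may therefore recombine the
members so that $\Sigma_1,\dots,\Sigma_q$ together form a set $\cT$ of $t_0$ rows, and
the other members form further rows. By placing the members of each $\cD_j$ first, we
ensure that a set $\cP\subseteq\cT$ of at least $pk/2$ rows contains no member of any
$\cD_j$.

Apply Lemma~\ref{lem:bulk}. It colours all but $t=pk+o(k)$ rows, and leaves unused a
$t$-safe set $Q\supseteq Q_0$. In slot $\cA_j$, the uncoloured members are $\cD_j$ and
$t-|\cD_j|$ members of $\cR_j$. They can be coloured from $Q$, since the slot is
finishable. Different slots are anticomplete, and no colour of $Q$ was used elsewhere.
Hence $G$ is $L$-colourable, a contradiction.
\end{proof}

\section{Consequences}

\begin{corollary}\label{cor:alpha}
For every $r$, all but finitely many quasi-line graphs with independence number at
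most $r$ are chromatic-choosable.
\end{corollary}

\begin{proof}
Such a graph has at most $r\chi$ vertices. Theorem~\ref{thm:main} with $C=r$ applies
unless $\chi<k_0$, and in that case the graph has fewer than $rk_0$ vertices.
\end{proof}

\begin{corollary}\label{cor:multi}
For every $C$ there is $k_0$ such that a loopless multigraph $B$ with
$\chi'(B)\ge k_0$ satisfies $\ch'(B)=\chi'(B)$ whenever its matching number is at most
$C$, or at most $C$ of its vertices have degree greater than $\chi'(B)/2$. In
particular, the List Colouring Conjecture holds for all but finitely many multigraphs
of each order.
\end{corollary}

\begin{proof}
Put $k=\chi'(B)$. In the first case $B$ has at most $Ck$ edges, and
Theorem~\ref{thm:main} applies to its line graph. In the second case, at most $Ck$
edges have an end of degree greater than $k/2$. Colour these by
Theorem~\ref{thm:main}. Every other edge meets fewer than $k$ edges and can be
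coloured greedily.
\end{proof}

A \emph{blow-up} of a graph $H$ is obtained by replacing its vertices by cliques of
arbitrary sizes, possibly empty, with two cliques complete or anticomplete according
to the adjacency in $H$.

\begin{corollary}\label{cor:blowup}
All but finitely many blow-ups of any fixed claw-free graph are chromatic-choosable.
\end{corollary}

\begin{proof}
A blow-up of $H$ is claw-free and has at most $|V(H)|$ classes of true twins. Only
finitely many blow-ups have chromatic number below $k_0$. Apply
Theorem~\ref{thm:claw}(b).
\end{proof}

Chudnovsky and Seymour~\cite{CS6} showed that connected claw-free graphs with
$\alpha\ge3$ satisfy $\chi\le2\omega$. They also proved $\ch\le2\omega$, except
possibly for blow-ups of the Schl\"afli graph. Corollary~\ref{cor:blowup} reduces this
exception to finitely many graphs.

\end{document}
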